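\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Critical Wavenumbers for Dark Solitary Waves in Nonlinear Lattices of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dark solitary waves in weakly trapped Bose-Einstein condensates whose scattering length is periodic in space. Computations by Wang, Law, Kevrekidis, and Porter indicate that the instability of such a wave changes character at a critical lattice wavenumber. We prove that a critical wavenumber exists for every amplitude and shape in their family of lattices. A lone exponential instability occurs at the maxima of the nonlinearity when the wells are wide, and it moves to the minima when they are narrow. We give an explicit lower bound on the transition for the whole family and an explicit upper bound for moderately anharmonic lattices. For nearly sinusoidal lattices, we show that the transition is unique, that it separates exponential from oscillatory instability, and that it occurs at $2\sqrt{\mu}$ plus a computed correction, where $\mu$ is the chemical potential. We also prove oscillatory instability at the maxima of sufficiently narrow lattices of any amplitude. The proof continues the wave to complex values, where its pinning is governed by a maximum principle and by a Stokes constant that we show to be positive.
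\end{abstract}

\maketitle

\section{Introduction}

Dark solitary waves are among the basic excitations of a repulsive Bose-Einstein condensate (BEC) \cite{frantz}. They behave like particles of negative mass. A wave therefore runs away from a minimum of its energy, whereas at a maximum it oscillates and can gain amplitude by emitting sound. Feshbach resonances allow one to shape this energy landscape by modulating the scattering length in space \cite{yamazaki}, and the resulting nonlinear lattices have been studied extensively \cite{review}.

Wang, Law, Kevrekidis, and Porter \cite{wang} considered a family of nonlinear lattices that ranges from sinusoids to trains of spikes. They found numerically that a wave at a maximum of the nonlinearity is exponentially unstable when the lattice wavenumber $k$ is small and oscillatorily unstable when $k$ is large. A wave at a minimum behaves in the opposite way. They attributed the switch to a competition between the lattice period and the healing length.

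Existing theory does not establish this switch. Pelinovsky and Kevrekidis \cite{pk} proved the dichotomy between exponential and oscillatory instability for small, decaying potentials. Their criterion was applied formally to piecewise-constant nonlinear lattices in Ref.~\cite{rodrigues}, and Ref.~\cite{frantz} notes the lack of a rigorous counterpart for periodic and confining potentials. Later work treats trapped nonlinear lattices perturbatively near the linear limit \cite{kcf} and discrete dark solitons by exponential asymptotics \cite{lkp}. At finite lattice amplitude, there are existence theorems \cite{exist}, as well as exact solutions for special lattices with $k=2\sqrt\mu$ \cite{lie}. We know of no earlier proof that the stability changes with $k$ at finite amplitude.

In this paper, we prove that it does so for every lattice in the family of Ref.~\cite{wang}, provided that the trap is weak. The main difficulty is that the pinning by a narrow lattice is exponentially small in $k$, and first-order perturbation theory does not control its sign unless the amplitude is small. We obtain the sign without estimating the size. We give the wave imaginary boundary values, for which the effect of the lattice is no longer small, and we carry the sign back to the physical wave with a maximum principle.

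Several ingredients have precedents. Our change of variables is that of Ref.~\cite{lie}, and the link between the complex Burgers equation and elliptic equations is familiar from Refs.~\cite{burgers}. Inner equations and their Stokes constants come from the theory of separatrix splitting \cite{split}. Such constants have been shown to be nonzero through Borel transforms \cite{borel}. In particular, Gulkanov \cite{gulkanov} used nonnegative Fourier coefficients to prove positivity of a derivative of the Stokes constant of a forced pendulum at all amplitudes.

In Section \ref{setup}, we describe the model and define a pinning coefficient. In Section \ref{dark}, we state our theorem and determine the sign of this coefficient. We derive the consequences for the excitation spectrum in Section \ref{mech}, and we discuss open questions in Section \ref{conc}.

\section{Setup and Model}\label{setup}

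In the units of Ref.~\cite{wang}, the Gross-Pitaevskii equation is
\begin{equation}
iu_t=\Big(-\partial_z^2+\frac{z^2}{4B^2}+g(z)|u|^2-\mu\Big)u\,,\qquad
g(z)=1+\frac{g_m}{1\pm g_s\cos kz}\,, \label{gp}
\end{equation}
where $\mu>0$, $g_m>0$, and $0<g_s<1$. The upper sign gives the \emph{aligned} lattice, which has a minimum at the trap center. The lower sign gives the \emph{anti-aligned} lattice.

For $\mu>3/(2B)$, there is a unique odd, decaying stationary solution $u_B$ that is positive for $z>0$. This is the dark solitary wave. (It minimizes the energy among odd functions, and uniqueness follows as in Ref.~\cite{bo}.) By comparison, $u_B\le(\mu/\min g)^{1/2}$, and $u_B(z)$ increases with $B$ for $z>0$. It thus converges locally uniformly to an untrapped wave $u_\infty$.

The Bogoliubov-de Gennes (BdG) equations for perturbations proportional to $e^{\lambda t}$ are
\begin{equation}
L_-a_-=\lambda a_+\,,\quad L_+a_+=-\lambda a_-\,,\qquad
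L_-=-\partial_z^2+\frac{z^2}{4B^2}+gu_B^2-\mu\,,\quad L_+=L_-+2gu_B^2\,, \label{bdg}
\end{equation}
and the eigenfrequencies are $\omega=i\lambda$. For a fixed lattice, we say that the wave is of \emph{type E} (exponential) if, for all sufficiently large $B$, its nonreal eigenfrequencies consist of one simple imaginary pair. It is of \emph{type O} (oscillatory) if they consist of one simple complex quartet.

Because $L_-u_B=0$, the operator $L_-$ is nonnegative on $z>0$ with a Dirichlet condition, and $L_+$ is positive there. The decaying solution $\phi_B$ of $L_+\phi_B=0$ thus has no zero in $z\ge0$. (For $B=\infty$, its existence follows from Lemma \ref{exist}.) We normalize $\phi_B(0)=1$ and define the \emph{pinning coefficient}
\begin{equation}
\kappa=-\phi_\infty'(0)\,.
\end{equation}
We write $\kappa_{\rm al}$ and $\kappa_{\rm anti}$ for the two alignments. A \emph{critical wavenumber} is a value of $k$ at which $\kappa$ changes sign.

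\section{Dark Solitary Waves}\label{dark}

Let
\begin{equation}
\theta_\pm=\frac{2g_s}{1\pm g_s}+\frac{4g_s}{1+g_m\pm g_s}\,,\qquad k_-=\frac{2\sqrt\mu}{\sqrt{1+\theta_-}}\,.
\end{equation}

\begin{theorem}
Let $\mu>0$, $g_m>0$, and $0<g_s<1$. The wave is of type E when $\kappa>0$ and is not of type E when $\kappa<0$. Moreover:

(a) If $k\le k_-$, then $\kappa_{\rm anti}>0>\kappa_{\rm al}$.

(b) There is a finite $k_+$ such that $\kappa_{\rm al}>0>\kappa_{\rm anti}$ for all $k\ge k_+$. If $g_s\le1/2$ and $\theta_+<1$, one can take $k_+=2\sqrt\mu/\sqrt{1-\theta_+}$. For all sufficiently large $k$, the anti-aligned wave is of type O.

(c) Each alignment has a finite, odd number of critical wavenumbers, and all of them lie in $(k_-,k_+)$.

(d) Fix $\mu$, $g_m$, and $k_0>0$. If $g_s$ is sufficiently small, each alignment has exactly one critical wavenumber,
\begin{equation}
k_c=2\sqrt\mu\,\Big[1\pm\frac{3+g_m}{1+g_m}\,\frac{g_s}{\cosh(\sqrt2\,\pi)}+O(g_s^2)\Big]\,, \label{kc}
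\end{equation}
with the upper sign for the aligned lattice. In the range $k\ge k_0$, the wave is of type E on one side of $k_c$ and of type O on the other.
\end{theorem}

Reference \cite{wang} uses $\mu=10$, for which $2\sqrt\mu\approx6.32$, and reports transitions near $k=6$. Equation (\ref{kc}) agrees with the reported decrease of the aligned $k_c$ with $g_m$. It also agrees with the decrease of the anti-aligned $k_c$ with $g_s$, which is faster for smaller $g_m$. It does not show the reported initial decrease of the aligned $k_c$ with $g_s$. The comparison is only qualitative, because those computations follow the anomalous mode at the fixed value $B=10$.

We prove the assertions about $\kappa$ in this section and those about types in Section \ref{mech}. With $x=kz$ and $u$ measured in units of $k$, real untrapped standing waves satisfy
\begin{equation}
u''=g(x)u^3-\nu u\,,\qquad \nu=\mu/k^2\,. \label{ode}
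\end{equation}
We allow $g$ to be any positive, even, analytic, $2\pi$-periodic function, and we denote by $\kappa(0)$ and $\kappa(\pi)$ the pinning coefficients of the waves with nodes at $0$ and $\pi$. For Eq.~(\ref{gp}), we take $g=1+g_m/(1-g_s\cos x)$, so $\kappa_{\rm anti}=\kappa(0)$ and $\kappa_{\rm al}=\kappa(\pi)$.

Following Ref.~\cite{lie}, put $b=(g/2)^{-1/3}$, $u=b^{1/2}w$, and $dy=dx/b$. Then
\begin{equation}
w_{yy}=2w^3-Ew\,,\qquad E=\nu b^2+\tfrac12bb''-\tfrac14b'^2\,,\qquad E_y=\tfrac12b^2(b'''+4\nu b')\,.
\end{equation}
Equivalently,
\begin{equation}
w_y=-w^2+E/2+r\,,\qquad r_y=2wr-E_y/2\,, \label{wr}
\end{equation}
where the first equation defines $r$.

\subsection{Complex standing waves}

We consider complex solutions of Eq.~(\ref{ode}). These are auxiliary objects, as the nonlinearity is $u^3$ rather than $|u|^2u$. The real part of a solution is annihilated by
\[
H_u=-\partial_x^2+g\,[(\Re u)^2-3(\Im u)^2]-\nu\,.
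\]
We call a solution on $[x_0,\infty)$ \emph{admissible} if $\Re u\ge0$ and $H_u\ge0$ on test functions supported in $(x_0,\infty)$. Admissibility is preserved under locally uniform limits. It holds whenever $\Re u>0$ on $(x_0,\infty)$, because a Schr\"odinger operator with a positive solution is nonnegative.

For $\nu>0$, the constant sub- and supersolutions $(\nu/\max g)^{1/2}$ and $(\nu/\min g)^{1/2}$ enclose a positive periodic solution $\eta$. It is hyperbolic, since its linearization $H_\eta+2g\eta^2$ is strictly positive. For $\nu=0$, we put $\eta=0$. In both cases, $\eta$ is admissible.

\begin{lemma}\label{exist}
Let $\nu\ge0$ and $\Re v\ge0$. There is at most one admissible solution with $u(x_0)=v$. It satisfies $|r|\le C$ and $|u|\le C(1+|v|)$, uniformly in $x_0$, $v$, and bounded $\nu$. If $\nu>0$, this solution exists, has positive real part for $x>x_0$, and approaches $\eta$ exponentially. It is holomorphic in $v$ and analytic in $x_0$ and $\nu$, up to and including the boundary $\Re v=0$.
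\end{lemma}

\begin{proof}
The difference $d=u_1-u_2$ of two admissible solutions obeys $d''=[g(u_1^2+u_1u_2+u_2^2)-\nu]d$. We have
\[
\Re(u_1^2+u_1u_2+u_2^2)=\tfrac12\sum_{j=1,2}[(\Re u_j)^2-3(\Im u_j)^2]+\tfrac12|u_1+\bar u_2|^2
\]
and $|u_1+\bar u_2|\ge|d|$. Let $\chi$ be a real, compactly supported cutoff with $\chi d=0$ at $x_0$. Multiplying the equation by $\chi^4\bar d$ and using $H_{u_j}\ge0$ on $\chi^2d$ gives $\int g\chi^4|d|^4\le8\int\chi^2\chi'^2|d|^2$. The Cauchy-Schwarz inequality yields a local bound of the kind used in Ref.~\cite{brezis}:
\begin{equation}
\int g\chi^4|d|^4\le64\int\chi'^4/g\,. \label{L4}
\end{equation}
If $d(x_0)=0$, we let $\chi$ spread over the half-line and obtain $d=0$.

Taking $u_2=\eta$ gives $\int_{x_0+1}^\infty|u-\eta|^4\le C$. By Eq.~(\ref{ode}), $u''$ is then bounded in $L^1$ on unit intervals. Hence $u$ and $u'$ are uniformly bounded for $x\ge x_0+1$, and $u-\eta\to0$. Since $\Re w\ge0$, Eq.~(\ref{wr}) gives $|r|_y\ge-C$, which bounds $r$ back to $x_0$. It then gives $|w|_y\le C$, which bounds $w$ forward from $x_0$.

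Now let $\nu>0$. The set of $v$ in the closed half-plane for which an admissible solution exists contains $\eta(x_0)$, and our bounds show that it is closed. For such a solution, $u-\eta$ decays exponentially by hyperbolicity. The function $\Re u$ is a nontrivial, nonnegative solution of a linear equation. It is therefore positive for $x>x_0$, and it has positive slope at $x_0$ if it vanishes there.

The linearization $-\partial_x^2+3gu^2-\nu:H^2\cap H^1_0\to L^2$ is a compact perturbation of the invertible linearization at $\eta$. Its real part $H_u+2g(\Re u)^2$ is positive, so it is injective and hence invertible. The analytic implicit function theorem gives solutions for nearby data. They are $C^1$-close to $u$, so their real parts remain positive when $\Re v\ge0$. The set is thus also relatively open, and it is the whole half-plane.
\end{proof}

\subsection{A maximum principle}

For $\nu>0$, let $p(x_0,v)=u'(x_0)$ be the initial slope of the admissible solution. Uniqueness gives $p(x,\bar v)=\overline{p(x,v)}$, periodicity in $x$, and $u'(x)=p(x,u(x))$. Therefore,
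\begin{equation}
p_x+pp_v=gv^3-\nu v\,. \label{burg}
\end{equation}
The dark waves correspond to $v=0$ and $x_0\in\{0,\pi\}$. Since $\partial_vu$ is the normalized decaying solution of the linearized equation, $\kappa(x_0)=-kp_v(x_0,0)$. By Eq.~(\ref{burg}), $\kappa(x_0)$ has the sign of $p_x(x_0,0)$.

On the imaginary axis, write $p(x,iY)=\rho+i\sigma$. The proof of Lemma \ref{exist} shows that $\rho>0$. Define
\[
F(x,Y)=\int_0^Y\rho(x,Y')\,dY'\,,\qquad D(x,Y)=F(x,Y)-F(-x,Y)\,.
\]
The function $D$ is analytic, odd in $Y$, and odd about both $x=0$ and $x=\pi$.

\begin{lemma}\label{max}
Suppose that $D(\cdot,Y_0)$ is nonnegative and not identically zero on $[0,\pi]$ for some $Y_0\in(0,\infty]$, where $Y_0=\infty$ refers to a uniform limit. Then $\kappa(0)>0>\kappa(\pi)$. If it is nonpositive and not identically zero, the inequalities are reversed.
\end{lemma}

\begin{proof}
The real part of Eq.~(\ref{burg}) is $\rho_x+(\rho\sigma)_Y=0$. Since $\sigma(x,0)=0$,
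\begin{equation}
F_Y=\rho\,,\qquad F_x=-\rho\sigma=-\tfrac12\Im p^2\,. \label{Fx}
\end{equation}
The imaginary part becomes
\[
\rho^{-1}\big[F_{xx}+2\sigma F_{xY}+(\rho^2+\sigma^2)F_{YY}\big]=g(x)Y^3+\nu Y\,.
\]
This equation is elliptic, and its coefficients depend only on $\nabla F$. Because $g$ is even, $F(-x,Y)$ also satisfies it. Hence $D$ satisfies a linear elliptic equation with no zeroth-order term. It vanishes on three sides of $(0,\pi)\times(0,Y_0)$, so the maximum principle gives $D\ge0$ there.

The leading Taylor polynomial of $D$ at $(0,0)$ is odd in both variables and is annihilated by $\partial_x^2+\rho_0^2\partial_Y^2$, where $\rho_0=p(0,0)$. It is therefore a nonzero multiple of $\Im(x+iY/\rho_0)^{2n}$. Nonnegativity in a quadrant forces $n=1$ and a positive multiple. Thus $2p_x(0,0)=D_{xY}(0,0)>0$. At $(\pi,0)$, the quadrant lies to the left, so $p_x(\pi,0)<0$. For the other case, replace $D$ by $-D$.
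\end{proof}

\subsection{Explicit bounds}

\begin{proposition}\label{crit}
If $b''+4\nu b$ is nondecreasing and nonconstant on $[0,\pi]$, then $\kappa(0)>0>\kappa(\pi)$. If it is nonincreasing and nonconstant, the inequalities are reversed.
\end{proposition}

\begin{proof}
Consider an admissible solution for which $\epsilon=1/w(y_0)$ is small. We have $\Re\epsilon\ge0$, so $|\epsilon+t|\ge(|\epsilon|+t)/\sqrt2$ for $t\ge0$. Since $r$ is bounded, $(1/w)_y=1+O(w^{-2})$. It follows that $w(y_0+t)=(\epsilon+t)^{-1}+O(t)$ on a fixed short interval $0\le t\le t_1$. Integrating the equation for $r$ backward gives
\[
r(y_0)=O(\epsilon^2)+\frac12\int_0^{t_1}E_y(y_0+t)\,\frac{\epsilon^2[1+O(t^2)]}{(\epsilon+t)^2}\,dt
=\tfrac12E_y(y_0)\,\epsilon+O\big(|\epsilon|^2\log(1/|\epsilon|)\big)\,.
\]
With $v=b^{1/2}w$ at fixed $x$, we thus have
\[
p\,dv=\Big[-w^2+\frac{b'w}{2}+\frac E2+\frac{E_y}{2w}+o(1/w)\Big]dw\,,
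\]
uniformly in $x$ and in $\Re v\ge0$. Now $F=\Im\int_0^{iY}p\,dv$, and $p$ is real for real $v$. By Cauchy's theorem, we may integrate instead over the quarter circle from $Y$ to $iY$. This gives
\[
F=\frac{Y^3}{3b^{3/2}}+\frac{EY}{2b^{1/2}}+\frac\pi4E_y+o(1)\,.
\]
The first two terms are even in $x$, and the third is odd. Hence $D\to\frac\pi4b^2(b''+4\nu b)'$ uniformly as $Y\to\infty$, and Lemma \ref{max} applies.
\end{proof}

For example, the lattices $g=(1-\alpha\cos kz)^{-3}$ of Ref.~\cite{lie} have $(b''+4\nu b)'\propto(4\nu-1)\sin x$. Their only critical wavenumber is therefore exactly $2\sqrt\mu$, for every $\alpha\in(0,1)$.

For the lattice in Eq.~(\ref{gp}), put $c=-\cos x$ and $b=\beta(c)$. Then $\beta'$ is a positive multiple of $(1+\alpha_1c)^{-2/3}(1+\alpha_2c)^{-4/3}$, where $\alpha_1=g_s$ and $\alpha_2=g_s/(1+g_m)$. Define
\[
\theta(c)=-3\beta''/\beta'=\sum_jn_jq_j\,,\qquad q_j=\frac{\alpha_j}{1+\alpha_jc}\,,\qquad (n_1,n_2)=(2,4)\,,
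\]
so that $\theta(\pm1)=\theta_\pm$. Differentiating $b''=(1-c^2)\beta''-c\beta'$ gives
\begin{equation}
(b''+4\nu b)'=\beta'(c)\,[4\nu-1+R(c)]\sin x\,,\qquad R=c\,\theta+\tfrac19(1-c^2)(\theta^2-3\theta')\,. \label{R}
\end{equation}
Since $\theta'<0$ and $c\,\theta$ increases with $c$, we have $R\ge-\theta_-$. The condition $k\le k_-$ means that $4\nu-1\ge\theta_-$, so Proposition \ref{crit} proves (a).

For the upper bound, note that $-\theta'=\sum n_jq_j^2$ and $\theta^2\le6\sum n_jq_j^2$. Therefore,
\[
\theta_+-R\ge(1-c)\sum_jn_jq_j\Big[\frac1{1+\alpha_j}-(1+c)q_j\Big]\ge(1-c)\sum_jn_jq_j\,\frac{1-2\alpha_j}{1+\alpha_j}\,.
\]
Thus $R\le\theta_+$ when $g_s\le1/2$, which gives the explicit $k_+$ in (b).

\subsection{Narrow wells of arbitrary shape}

For spiky lattices, $b''+4\nu b$ need not be monotone for any small $\nu$. We then apply Lemma \ref{max} at a small $Y_0$. In this subsection, integer subscripts denote Fourier coefficients in $x$.

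\begin{proposition}\label{narrow}
If $g_n\ge0$ for all $n$ and $g_1>0$, then $\kappa(\pi)>0>\kappa(0)$ for all sufficiently small $\nu>0$.
\end{proposition}

Expanding $(1-g_s\cos x)^{-1}$ as a geometric series shows that all lattices in Eq.~(\ref{gp}) satisfy this hypothesis. The proposition therefore supplies the finite $k_+$ in (b).

\begin{proof}
We rescale $u$ so that the mean of $g$ is $2$. We will construct two families of solutions for $\nu=0$, find their difference, and transfer its sign to $D$.

\emph{Step 1: Borel transform.} Let $\partial=\partial_x+\partial_\tau$. If $\partial^2U=gU^3$, then $U(x,x+\text{const})$ solves Eq.~(\ref{ode}) with $\nu=0$. We seek $U=\int e^{-\zeta\tau}A(x,\zeta)\,d\zeta$, which requires $(\zeta-in)^2A_n=(g\,A*A*A)_n$. Here $*$ is convolution along $[0,\zeta]$. With $A=1+h$, this reads
\begin{equation}
h=\mathcal G\big[\tfrac12(g-2)\zeta^2+3g\,(\zeta*h)+3g\,(1*h*h)+g\,(h*h*h)\big]\,, \label{fix}
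\end{equation}
where $\mathcal G$ divides the $n$th mode by $(\zeta-in)^2$.

Fix $\xi_0\in(0,1)$. On the star-shaped domain $\Omega=\{|\Im\zeta|<\xi_0+|\Re\zeta|\}$, the operator $\mathcal G$ is bounded on the nonzero modes. We use the algebra norm $\|f\|=\sum(1+|n|)^2|f_n|$ and the Banach space of holomorphic functions on $\Omega$ with
\[
\|h\|_\Lambda=\sup_\vartheta\int\|h(te^{i\vartheta})\|\,m(t)e^{-\Lambda t}\,dt<\infty\,,\qquad m(t)=1+t^{-5/2}\,.
\]
Each integral is over the part of the ray in $\Omega$. Such functions are $O(\zeta^2)$ at the origin.

The source term in Eq.~(\ref{fix}) has norm $O(\Lambda^{-1/2})$. Since $m$ decreases, convolution with $1$ and with $\zeta$ have norms at most $\Lambda^{-1}$ and $\Lambda^{-2}$. The inequality $[1+(t+s)^{-2}]\,m(t+s)\le2m(t)m(s)$ shows that $f*h$ and $\mathcal G(f*h)$ are bounded bilinear maps, uniformly in $\Lambda$. Finally, $\int_s^\infty(t-s)t^{-9/2}dt=\frac4{35}s^{-5/2}$, so $h\mapsto\zeta^{-2}(\zeta*h)$ has norm at most $\frac4{35}+\Lambda^{-2}$.

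Up to $O(\Lambda^{-2})$, the linear term in Eq.~(\ref{fix}) thus maps into the zero mode. Its norm is at most $24/35$ on the zero mode and is bounded on the others. If we give the nonzero modes a large fixed weight, Eq.~(\ref{fix}) becomes a contraction on a small ball for large $\Lambda$. The iterates starting from $h=0$ do not depend on $\xi_0$, so $A$ is holomorphic for $|\Im\zeta|<1+|\Re\zeta|$.

On the segment $\zeta=i\xi$ with $0<\xi<1$, the operator $\mathcal G$ multiplies by $-(n-\xi)^{-2}$, and every term in the brackets carries a factor $i^2$. The two signs cancel. All iterates therefore have nonnegative Fourier coefficients, and
\begin{equation}
A_1(i\xi)\ge\frac{g_1\xi^2}{2(1-\xi)^2}\longrightarrow+\infty\qquad(\xi\uparrow1)\,. \label{pos}
\end{equation}

\emph{Step 2: The Stokes constant.} Let $U_+$ and $U_-$ be the Laplace transforms of $A$ along the rays with angles $\vartheta_+=\pi/4$ and $\vartheta_-=3\pi/4$. For large $|\tau|$ with $|\arg\tau+\vartheta_\pm|\le\pi/3$, they satisfy $U_\pm=\tau^{-1}+O(\tau^{-3})$, and this estimate can be differentiated. Both sectors contain the half-strip $\tau=s-iT$ with $|s|\le1$ and $T\ge T_0$. We work in this half-strip and measure errors by the sum of the moduli of the Fourier coefficients.

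The difference $\Delta=U_+-U_-$ is an integral over a V-shaped contour, traversed from left to right. We may replace the bottom of the V by a horizontal segment at any height below $1$. In particular, $\Delta$ and its first derivatives are $O(e^{-3T/4})$. Let $\Phi=\partial_\tau U_+=-\tau^{-2}+O(\tau^{-4})$ and $W=\Phi\,\partial\Delta-\Delta\,\partial\Phi$. Since $\partial^2\Phi=3gU_+^2\Phi$,
\[
\partial W=-g\Phi\Delta^2(3U_+-\Delta)=O(e^{-3T/2})\,.
\]

On vertical lines, $(\partial f)_n=i(\partial_T+n)f_n$. If $f$ tends to zero and $\partial f=O(T^je^{-\gamma T})$ with $j\ge0$ and $0<\gamma<2$, then $f-f_1e^{ix}$ obeys the same bound. To see this, integrate the modes $n\le0$ from infinity and the modes $n\ge2$ from $T_0$. We apply this to $W$. Because $\partial_\tau(e^{i\tau}W_1)=O(e^{-T/2})$, there is a complex constant $\Gamma$ such that
\begin{equation}
W=i\Gamma e^{i(x-\tau)}+O(e^{-3T/2})\,. \label{W}
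\end{equation}
The same reasoning for $\partial(\Delta/\Phi)=W/\Phi^2$ gives $\Delta/\Phi=e^{-T}[\Gamma T^5e^{ix}/5+O(|\Gamma|T^4+1)]$ on $s=0$. Hence
\[
\Delta_1(-iT)=e^{-T}\big[\Gamma T^3/5+O(|\Gamma|T^2+T^{-2})\big]\,.
\]

To find the sign of $\Gamma$, place the horizontal segment above $i\xi$ and integrate in $T$:
\[
\int_{T_0}^\infty e^{\xi T}\Delta_1(-iT)\,dT=\int\frac{i\,e^{i(\zeta-i\xi)T_0}}{\zeta-i\xi}\,A_1(\zeta)\,d\zeta\,.
\]
Moving the contour back to the V picks up the residue term $2\pi A_1(i\xi)$. The integral over the V remains bounded as $\xi\uparrow1$. Therefore,
\[
2\pi A_1(i\xi)=\frac{6\Gamma}{5(1-\xi)^4}+O\big(|\Gamma|(1-\xi)^{-3}+1\big)\,.
\]
By Eq.~(\ref{pos}), $\Gamma$ is real and strictly positive.

\emph{Step 3: Return to $\nu>0$.} For small $Y>0$, solve $U_\pm(x,\tau_\pm)=iY$ with $\tau_\pm=-i/Y+O(Y)$, and put $p_\pm=\partial U_\pm(x,\tau_\pm)$. Since $\partial(1/U_\pm)=1+O(1/\tau)$, the functions
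\[
U_+(x+t,\tau_++t)\qquad\text{and}\qquad-\overline{U_-(x-t,\tau_--t)}
\]
have positive real parts for $t>0$. They are admissible solutions for $\nu=0$ that start from the value $iY$ at $x$ and at $-x$, respectively. The uniform bounds and the uniqueness in Lemma \ref{exist} imply that $p(x,iY)\to p_+$ and $\overline{p(-x,iY)}\to p_-$ as $\nu\to0$, uniformly in $x$. By Eq.~(\ref{Fx}), $D_x\to-\frac12\Im(p_+^2-p_-^2)$.

Taylor expansion about $\tau_-$ gives $\tau_+-\tau_-=-\Delta/\Phi$ and then $p_+-p_-=W/\Phi$, with errors bounded by a power of $T$ times $e^{-3T/2}$. Also, $(p_++p_-)/2=\Phi\,[1+o(1)]$ as $Y\to0$. Equation (\ref{W}) now gives
\[
-\tfrac12\Im(p_+^2-p_-^2)=-\Gamma e^{-1/Y}[\cos x+o(1)]\,.
\]
Fix a small $Y=Y_0$. For all sufficiently small $\nu$, we have $|\Gamma^{-1}e^{1/Y_0}D_x+\cos x|\le\frac12$. Since $D$ vanishes at $0$ and $\pi$,
\[
\Gamma^{-1}e^{1/Y_0}D(x,Y_0)\le-\sin x+\tfrac12\min(x,\pi-x)<0\qquad(0<x<\pi)\,.
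\]
Lemma \ref{max} completes the proof.
\end{proof}

\subsection{The critical wavenumber}

By Lemma \ref{exist}, $\kappa$ is analytic in $k$. It has opposite signs on $(0,k_-]$ and $[k_+,\infty)$, which proves (c).

For (d), let $u$ be the wave with its node at $x_0\in\{0,\pi\}$, and let $\phi=\partial_vu$. Direct differentiation gives
\[
(-\partial_x^2+3gu^2-\nu)(bu'-\tfrac12b'u)=\tfrac12(b''+4\nu b)'\,u\,.
\]
We multiply by $\phi$ and integrate over $x>x_0$. The left-hand side gives $b(x_0)u'(x_0)\kappa(x_0)/k$. By Eq.~(\ref{R}), $\kappa(x_0)$ is thus a positive multiple of
\[
G(g_s,\nu)=\int_{x_0}^\infty\phi u\,\frac{\beta'(c)}{\beta'(0)}\,[4\nu-1+R(c)]\sin x\,dx\,.
\]
The implicit function argument of Lemma \ref{exist} shows that $G$ is analytic near $(0,1/4)$. At that point, $\phi u$ is proportional to $\tanh X\sech^2X$, where $X=(x-x_0)/\sqrt8$. We have $R=c\,\theta(0)+O(g_s^2)$ with $\theta(0)=2g_s(3+g_m)/(1+g_m)$, and
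\[
I(q)=\int_0^\infty\tanh X\sech^2X\,\sin qX\,dX=\frac{\pi q^2}{4\sinh(\pi q/2)}\,.
\]
To first order, $G$ is therefore a nonzero multiple of $(4\nu-1)I(\sqrt8)\pm\frac12\theta(0)I(2\sqrt8)$, with the upper sign for $x_0=\pi$. Hence $G$ has a unique, simple zero near $\nu=1/4$, at
\[
4\nu-1=\mp\,\theta(0)\sech(\sqrt2\,\pi)+O(g_s^2)\,.
\]
This is Eq.~(\ref{kc}). There are no other zeros, because the explicit bounds $k_\pm$ tend to $2\sqrt\mu$ as $g_s\to0$.

\section{Instability Mechanisms}\label{mech}

We now return to the variable $z$ and to the trapped BdG equations (\ref{bdg}).

\begin{proposition}\label{index}
If $\kappa>0$, the wave is of type E. If $\kappa<0$ and $B$ is large, the number of imaginary pairs of eigenfrequencies is $0$ or $2$. In this case, a complex quartet, if present, is simple and is the only instability.
\end{proposition}

\begin{proof}
The Wronskian $u_B\phi_B'-u_B'\phi_B$ has derivative $2gu_B^3\phi_B>0$ and vanishes at infinity, so $\phi_B/u_B$ decreases. If we rescale $\phi_B$ to have unit Cauchy data at $0$, every limit as $B\to\infty$ is therefore a bounded, nonzero solution of the untrapped equation. By hyperbolicity, it is a multiple of $\phi_\infty$. Thus $-\phi_B'(0)\to\kappa$.

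Since $u_B$ has one zero, $L_-$ has exactly one negative eigenvalue, and its kernel is odd. On odd functions, $L_-\ge0$ and $L_+>0$, so odd modes have real frequencies. All eigenvalues of $L_+$ except possibly the lowest are positive. The lowest eigenvalue $e$, with eigenfunction $f>0$, satisfies $e\int_0^\infty f\phi_B=-\phi_B'(0)f(0)$. It thus has the sign of $\kappa$ for large $B$.

On even functions, $L_\pm$ are invertible and have compact resolvents. The Hamiltonian index formula \cite{index} then states that $N_r+2N_c+2N_i^-$ equals the total number of negative eigenvalues of $L_+$ and $L_-$. Here $N_r$ and $N_c$ count the eigenvalues $\lambda$ on the positive real axis and in the open first quadrant, with algebraic multiplicity. The integer $N_i^-\ge0$ counts imaginary pairs $\pm\lambda$ of negative Krein signature. The total is $1$ if $\kappa>0$ and $2$ if $\kappa<0$, which gives the claims.
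\end{proof}

The next result extends the quartet of Ref.~\cite{pk} to periodic backgrounds and weak traps. It requires only weak convergence of the lattice, so the amplitude can be large when the period is short.

\begin{proposition}\label{osc}
Fix $\mu$. Consider a sequence of even, analytic lattices that have bounded periods, lie between two positive constants, and converge weakly to a constant. If $\kappa<0$ along the sequence, then the wave is eventually of type O.
\end{proposition}

This applies when $k\to\infty$, and also when $g_s\to0$ with $k\ge k_0$. It therefore completes the proofs of (b) and (d). It shows in addition that the aligned wave in (a) is of type O when $g_m$ is small enough.

\begin{proof}
\emph{Step 1: Decaying solutions without the trap.} We scale so that $\mu=2$ and the limiting constant is $2$. The functions $\eta$ and $u=u_\infty$ have uniformly bounded second derivatives, and comparison gives $(2/\max g)^{1/2}\tanh z\le u\le\eta$ for $z\ge0$. Hence $\eta\to1$ and $u\to\tanh z$ locally uniformly along the sequence. The function $f=1-u/\eta$ satisfies $(\eta^2f')'=g\eta^2u(\eta+u)f$. Thus $|u-\eta|\le Ce^{-\gamma z}$, with uniform constants $C$ and $\gamma\in(0,1]$.

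Replace $u$ by $\eta$ in Eq.~(\ref{bdg}). Take the monodromy matrix over a multiple $\ell$ of the period, chosen so that $\ell$ has a finite positive limit along a subsequence. These matrices converge locally uniformly in $\lambda$. The limiting Floquet exponents are $\pm s_1$ and $\pm s_2$, where
\[
s_{1,2}=\tfrac12\big(\sqrt{4+2\lambda}\pm\sqrt{4-2\lambda}\big)\,.
\]
By reflection symmetry, the two multipliers near $1$ have the form $e^{\pm\ell s}$. Their sum is analytic and even in $\lambda$, and it equals $2$ at $\lambda=0$ because $(a_+,a_-)=(0,\eta)$ is periodic. On a fixed small disk, we can therefore choose $s(\lambda)$ to be odd, analytic, real on the real axis, and convergent to $s_2=\lambda/2+\cdots$. In particular, $\Re s>0$ for $\Re\lambda>0$. The limiting multiplier $1$ at $\lambda=0$ has a single eigenvector, so the Floquet solution with exponent $-s$ can also be chosen analytic and convergent. The same holds for the simple exponent near $-2$.

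Each of these two Floquet solutions can be corrected by a term $O(e^{-\gamma z/2})$ to solve Eq.~(\ref{bdg}) with $u$ restored. This is the usual gap-lemma contraction \cite{gap} on $[z_1,\infty)$ with $z_1$ large: one integrates the component with exponent near $-2$ from $z_1$ and the other three from infinity. All constants are uniform. We obtain a plane of solutions that is analytic on a fixed disk in $\lambda$ and converges along the sequence. Its elements decay when $\Re\lambda>0$. At $\lambda=0$, it is spanned by the bounded solutions $(\phi_\infty,0)$ and $(0,u)$.

\emph{Step 2: The quartet.} For small $\lambda$, this plane contains a unique solution with $a_+(0)=1$ and $a_-'(0)=0$. Put $K(\lambda)=-a_+'(0)$. Zeros of $K$ with $\Re\lambda>0$ give even eigenfunctions. Pairing $L_+a_+=-\lambda a_-$ with $\phi_\infty$ gives $K=\kappa+\lambda\int_0^\infty\phi_\infty a_-$. Because $a_-$ vanishes at $\lambda=0$,
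\[
K(\lambda)=\kappa-\lambda^2N(\lambda)\,,
\]
where $N$ is analytic and is real on the real axis.

In the limit, the plane is spanned by $a_-=e^{-s_jz}(s_j+2\tanh z)$ and $a_+=L_-a_-/\lambda$ for $j=1,2$. The sum of these two solutions has $a_-'(0)=0$, $a_+'(0)=-2\lambda$, and $\lambda a_+(0)=-(2-\lambda)\sqrt{4+2\lambda}$. Hence $\kappa\to0$ and
\[
N(\lambda)\to\frac{2}{(2-\lambda)\sqrt{4+2\lambda}}=\frac12+\frac\lambda8+O(\lambda^2)
\]
uniformly on a disk. For $\kappa<0$, the two small zeros of $K$ are thus
\[
\lambda=\pm i\sqrt{|\kappa|/N(0)}+\big[\tfrac14+o(1)\big]|\kappa|\,.
\]
They are nonreal and have positive real part.

\emph{Step 3: Restoring the trap.} Fix one such lattice, and let $\Re\lambda>0$. On $z>0$, consider $L_+a_++\lambda a_-=f_+$ and $L_-a_--\lambda a_+=f_-$ with $a_\pm(0)=0$. Put $P_\pm=\langle a_\pm,L_\pm a_\pm\rangle\ge0$, and note that $P_+\ge2\int gu_B^2|a_+|^2$. Pair the equations with $(a_+,a_-)$ and divide by $\lambda$, and separately pair them with $(a_-,-a_+)$. The real parts give the $L^2$ estimates
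\[
\Re(1/\lambda)\,(P_++P_-)\le|\lambda|^{-1}\|a\|\|f\|\,,\qquad \Re\lambda\,\|a\|^2\le\|a\|\big(\|f\|+CP_+^{1/2}\big)\,.
\]
Thus $\|a\|\le C\|f\|$, uniformly in $B\le\infty$ and locally uniformly in $\lambda$.

It follows that decaying solutions of Eq.~(\ref{bdg}) are determined by $a(0)$. The matrices $M_B(\lambda):a(0)\mapsto a'(0)$ are analytic and locally uniformly bounded. As $B\to\infty$, every limit of such solutions is a square-integrable untrapped solution, so $M_B\to M_\infty$ locally uniformly on the right half of our disk. There, the zeros of $\det M_\infty$ are those of $K$. By Hurwitz's theorem, $\det M_B$ has a nonreal zero with $\Re\lambda>0$ for all large $B$. This gives a complex quartet, and Proposition \ref{index} excludes any other instability.
\end{proof}

\section{Conclusions}\label{conc}

We have proved that the exchange of stability found numerically in Ref.~\cite{wang} occurs, in weak traps, for every amplitude and shape of the lattice (\ref{gp}). Proposition \ref{crit} explains its location. The sign of the pinning is governed by $(\partial_z^2+4\mu)g^{-1/3}$, and the fundamental harmonic of this function changes sign at $k=2\sqrt\mu$. The corresponding wavelength is $\pi$ times the healing length $\mu^{-1/2}$. When higher harmonics are too strong for this criterion, positivity of the Stokes constant still fixes the narrow-well behavior.

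Several questions remain open. For the lattice (\ref{gp}), we have shown that the critical wavenumber is unique only for small $g_s$, and our $k_+$ is explicit only in the range stated in (b). For strong lattices with $\kappa<0$ and moderate or small $k$, we have not determined which alternative in Proposition \ref{index} occurs. Our results concern linear stability, and the required weakness of the trap depends on the lattice and is not quantified. It would also be interesting to know whether Proposition \ref{narrow} holds for every even lattice with one maximum per period.

\end{document}
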